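\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumitem,booktabs}
\usepackage[a4paper]{geometry}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Hol}{\mathcal{H}}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Leb}{Leb}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\re}{Re}

\title{Minimax Rates in Nonparametric Mixed Regression\\ with an Unknown Error Density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
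\maketitle

\begin{abstract}
We study mixtures of $K$ nonparametric regressions whose common error density is an unknown Gaussian convolution. Aragam and Yang proved that this model admits uniformly consistent estimators. We determine the minimax $L^1$ rate for the regression functions, with no logarithmic gap, for every H\"older exponent $\beta>1/2$ and every value of a margin exponent $\gamma$ that measures how often two curves are close. The rate holds for generic mixing proportions, and we identify exactly which proportions allow uniform consistency. For Lipschitz curves the rate is $n^{-(1+\gamma)/(4K-1)}$ if $\gamma\le1$ and $n^{-1/3}$ otherwise. The proportions can be estimated at rate $n^{-1/2}$, and the error density at this rate up to a factor $(\log n)^{1/4}$. The Gaussian scale and the point of separation may be unknown, no Fourier condition is needed, and the required separation is halved, which is best possible.
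\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

In a mixed regression model, each observation follows one of $K$ regression curves, and we are not told which. With mixing proportions $\lambda_k$, curves $m_k$ and a centered error density $f$, the conditional density of the response is
\begin{equation}\label{eq:model}
p(y\,|\,x)=\sum_{k=1}^K\lambda_kf(y-m_k(x)).
\end{equation}
When both $f$ and the $m_k$ are nonparametric, an estimator has two tasks. It must separate the error distribution from the heterogeneity of the population, and it must follow each curve through the places where it meets the others.

\citet[Theorem~4.1]{AY} showed that both can be done uniformly over a large class. They take $f=\phi_\sigma*G$, where $\phi_\sigma$ is the $\mathcal N(0,\sigma^2)$ density and $G$ is compactly supported, and curves with bounded derivatives. They assume that $\sigma$ is known, that the curves are more than $2\diam(\supp G)$ apart at a known point, that the Fourier transform of $G$ is uniformly bounded below by a positive function, that the proportions are distinct, and that the curves are rarely close. Their conclusion is uniform consistency. The bounds in their proof pass through a deconvolution of $G$ and decay only logarithmically.

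In this paper we find the optimal rates and determine which of these hypotheses are needed. Write
\[
g(x)=\min_{j\ne k}|m_j(x)-m_k(x)|.
\]
We let the curves be $\beta$-H\"older and quantify ``rarely close'' by $\Leb\{g<t\}\le Lt^\gamma$. The value $\gamma=0$ imposes no restriction, and transversal crossings have $\gamma=1$.

\paragraph*{Contributions}
\begin{enumerate}
\item \emph{Uniform consistency} (Section~\ref{sec:model}). We remove the Fourier condition and the knowledge of $\sigma$ and of the point of separation. We lower the separation constant from $2$ to the optimal value $1$. The exact requirement on the proportions is: distinct subset sums if $\gamma=0$, distinct entries if $0<\gamma\beta\le1$, and nothing if $\gamma\beta>1$.
\item \emph{Minimax rates for the curves} (Section~\ref{sec:reg}). For $\beta>1/2$, the minimax $L^1$ risk is of order $n^{-\beta/(2\beta+1)}+n^{-a}$, with $a$ as follows.
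\begin{center}
\begin{tabular}{lll}
\toprule
Regime & Proportions & Exponent $a$\\
\midrule
$\gamma\beta<1$ & distinct subset sums & $(1+\gamma)\beta/\{(4K-2)\beta+1\}$\\
$\gamma\beta=1$ & distinct entries & $(\beta+1)/\{(4K-2)\beta+1\}$\\
$\gamma\beta>1$ & arbitrary & $(\beta+1)/\{2\beta+1+2(K-1)\lfloor1/\gamma\rfloor\}$\\
\bottomrule
\end{tabular}
\end{center}
If $0<\gamma\beta<1$ and the proportions are distinct but have two equal subset sums, we prove polynomial upper and lower bounds. These do not match.
\item \emph{Parametric rates for the other parameters} (Section~\ref{sec:err}). For $\beta>1/2$, the proportions are estimable at rate $n^{-1/2}$, and $f$ at rate $n^{-1/2}(\log n)^{1/4}$ in $L^1$.
\end{enumerate}

\paragraph*{Overview}
The estimator has three steps.
\begin{enumerate}
\item A minimum distance estimator confines the parameter to a small neighborhood.
\item The conditional moment generating function is divisible, as an entire function, by $\sum_k\lambda_ke^{m_k(x)z}$. Near a point of separation, this gives estimating equations that do not involve $f$ and have a nonsingular Jacobian. Solving them estimates $\lambda$ and $f$ without deconvolving $G$.
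\item At each $x$, we fit the curves to the first $2K-1$ conditional moments at all scales simultaneously.
\end{enumerate}
Section~\ref{sec:review} reviews earlier work, Sections~\ref{sec:model}--\ref{sec:err} contain the results and constructions, and Section~\ref{sec:disc} lists what remains open. Proofs are in Appendix~\ref{app}.

\medskip\noindent\textbf{Notation.} We write $|\cdot|$ for the maximum norm of a vector, $W_1$ for the 1-Wasserstein distance, and $\|\cdot\|_{L^q(\mathbb P)}$ for the $L^q$ norm of a random variable. For a permutation $\pi$, $v_\pi=(v_{\pi(k)})_k$. The symbols $\lesssim$, $\gtrsim$, $\asymp$ hide constants that do not depend on $n$, on $x$, or on the true parameter. The sample size $n$ is assumed large.

\section{Review of previous work}\label{sec:review}

\paragraph*{Mixed regression}
\citet{HLW} treat nonparametric curves with Gaussian errors and identify them through transversality. \citet{KL} allow unknown errors under a non-parallel condition. They use moment generating functions and obtain pointwise polynomial rates for two components. \citet{BNV} obtain the minimax rate at a fixed point for two separated curves with symmetric errors. \citet{DDN} give rates for parametric regression functions and kernels. The closest work is \citet{AY}, whose model we study. We know of no earlier minimax rate in this model.

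\paragraph*{Mixtures with nonparametric components}
Suppose that each component is a Gaussian convolution with its own mixing measure. \citet{AT} show that estimating two separated components to accuracy $\epsilon$ then takes $(1/\epsilon)^{\Theta(\log\log(1/\epsilon))}$ samples, and \citet{ZWGN} give a Bayesian procedure with nearly polynomial rates. Theorem~\ref{thm:err} shows that this barrier disappears when the components share one error density.

\paragraph*{Techniques}
The exponent $4K-2$ comes from finite mixtures with a known kernel \citep{HK,WY}. From those papers we take the grouping of atoms by scale, the use of polynomial test functions, and moment matching. Our margin condition is modeled on the one used in classification \citep{AuT}. Dividing an empirical transform by that of the mixing measure is due to \citet{BV}, who test the quotient for symmetry; we test it for poles. Laplace inversion along lines that avoid the zeros of the divisor is the method of \citet{BG}. The multiscale fit is in the spirit of \citet{LMS} and \citet{DS}. Lemma~\ref{lem:match} adapts the argument behind the theorem of \citet{HR}.

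\section{Model assumptions and identifiability}\label{sec:model}

\subsection{Model assumptions}

We observe $n$ independent pairs $(X_i,Y_i)$, where $X_i$ has density $p_X$ on $[0,1]$ and $Y_i$ follows \eqref{eq:model} with $f=\phi_\sigma*G$. The number $K\ge2$ is known. Fix $\beta>0$, $L\ge1$ and $\xi>0$, and put $\ell=\lceil\beta\rceil-1$ and $\beta'=\beta\wedge1$. Let $\Hol$ be the set of $u:[0,1]\to\R$ with
\[
\max_{0\le i\le\ell}\|u^{(i)}\|_\infty\le L,\qquad |u^{(\ell)}(x)-u^{(\ell)}(y)|\le L|x-y|^{\beta-\ell}.
\]
Let $\Lambda$ be a nonempty compact set of probability vectors with positive entries. Without loss of generality it is invariant under permutations. Given a function $\omega$, let $\U(\omega)$ be the set of $\theta=(p_X,\sigma,G,\lambda,m)$ satisfying:
\begin{enumerate}[label=(A\arabic*)]
\item\label{A1} $L^{-1}\le p_X\le L$, $L^{-1}\le\sigma\le L$, $G$ is a centered probability measure on $[-L,L]$, and $m\in\Hol^K$.
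\item\label{A2} $\lambda\in\Lambda$.
\item\label{A3} $g(x_0)\ge\diam(\supp G)+\xi$ for some $x_0\in[0,1]$, which may depend on $\theta$.
\item\label{A4} $\Leb\{x:g(x)<t\}\le\omega(t)$ for all $t>0$.
\end{enumerate}
We write $\U_\gamma$ when $\omega(t)=Lt^\gamma$, $\gamma\ge0$. In $\U_0$, condition \ref{A4} is void.

Call $\Lambda$ \emph{distinct} if every $\lambda\in\Lambda$ has distinct entries. Call it \emph{dissociated} if, for every $\lambda\in\Lambda$, the $2^K$ sums $\lambda(S)=\sum_{k\in S}\lambda_k$ are distinct. Both conditions exclude only finitely many hyperplanes, and they coincide for $K=2$.

After rescaling the covariate, every class in \citet[Theorem~4.1]{AY} is contained in some $\U(\omega)$ with $\beta=1$, $\Lambda$ distinct and $\omega(0+)=0$. Their Fourier condition (C4) is not used in this inclusion.

\subsection{Identifiability and uniform consistency}

Let $\nu_x=\sum_k\lambda_k\delta_{m_k(x)}$, and define the pseudometrics
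\begin{align*}
d_0(\theta,\theta')&=|\sigma-\sigma'|+W_1(G,G')+\sup_xW_1(\nu_x,\nu_x'),\\
d_1(\theta,\theta')&=|\sigma-\sigma'|+W_1(G,G')+\min_\pi\Big(|\lambda-\lambda'_\pi|+\sup_x|m(x)-m'_\pi(x)|\Big).
\end{align*}
Each dominates a multiple of $\|f-f'\|_1$. The labels of the curves can be recovered under any one of three conditions:
\begin{enumerate}[label=(B\arabic*)]
\item\label{B1} $\Lambda$ is dissociated.
\item\label{B2} $\Lambda$ is distinct and $\omega(0+)=0$.
\item\label{B3} $\omega(t)=Lt^\gamma$ with $\gamma\beta>1$.
\end{enumerate}

\begin{prop}\label{prop:ident}
If $\theta,\theta'\in\U(\omega)$ give the same law of $(X,Y)$, then $d_0(\theta,\theta')=0$. Under \ref{B1}, \ref{B2} or \ref{B3}, also $d_1(\theta,\theta')=0$.
\end{prop}

\begin{thm}\label{thm:cons}
Let $\beta>0$. There is an estimator $\wt\theta$ with values in $\U(\omega)$ such that, for each $\eta>0$ and some $c,C>0$,
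\[
\sup_{\U(\omega)}\mathbb P\big(d_0(\wt\theta,\theta)>\eta\big)\le Ce^{-cn}.
\]
Under \ref{B1}, \ref{B2} or \ref{B3}, the same holds for $d_1$.
\end{thm}

Case \ref{B2} contains the theorem of Aragam and Yang, with $L^1$ convergence of the curves strengthened to uniform convergence. Case \ref{B3} allows equal proportions. This does not conflict with the counterexample in their Section~4.1, which has no uniform bound on the derivatives.

\subsection{Nonexistence of uniformly consistent estimators}

We measure the error in the curves by
\[
\mathcal L(\wh m,m)=\min_\pi\max_k\|\wh m_k-m_{\pi(k)}\|_{L^1[0,1]},\qquad R_n(\gamma)=\inf_{\wh m}\sup_{\U_\gamma}\E\,\mathcal L(\wh m,m).
\]
In lower bounds, ``$L$ is large'' means that $L$ exceeds a constant depending on $K,\beta,\gamma,\xi,\Lambda$.

\begin{prop}\label{prop:nec}
Let $L$ be large. Suppose that $\gamma=0$ and $\Lambda$ is not dissociated, or that $\gamma\beta\le1$ and $\Lambda$ is not distinct. Then $R_n(\gamma)\gtrsim1$.
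\end{prop}

Together with Theorem~\ref{thm:cons}, this characterizes uniform consistency over the classes $\U_\gamma$. The separation in \ref{A3} is also sharp.

\begin{ex}
Let $N\sim\mathcal N(0,1)$, $U\sim\mathrm{Bernoulli}(\alpha)$, $U'\sim\mathrm{Bernoulli}(\alpha')$ and $T$ be independent of each other and of $X$. Here $\alpha\ne\alpha'$ lie in $(0,1)$, and $T$ has support $\{0,\dots,K-2\}$. Then $Y=N+U+U'+T$ follows \eqref{eq:model}, with $G$ the law of $U-\alpha$, $\lambda$ the law of $U'+T$, and $m_k\equiv k-1+\alpha$. In this model $g\equiv1=\diam(\supp G)$. Exchanging $U$ and $U'$ changes $f$ but not the law of $Y$. So identifiability can fail if $\xi=0$, or if the diameter in \ref{A3} is multiplied by a constant less than one. \qed
\end{ex}

\section{Minimax estimation of the regression functions}\label{sec:reg}

Set $r_n=n^{-\beta/(2\beta+1)}$, $\delta_n=n^{-\beta/((4K-2)\beta+1)}$ and
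\[
\rho_n=\begin{cases}
r_n+\delta_n^{1+\gamma},&\gamma\beta\le1,\\
r_n+n^{-(\beta+1)/(2\beta+1+2(K-1)p)},&\gamma\beta>1,\text{ where }p=\lfloor1/\gamma\rfloor.
\end{cases}
\]
Our main result is the following.

\begin{thm}\label{thm:main}
Let $\beta>1/2$ and $\gamma\ge0$. Assume that $\Lambda$ is dissociated if $\gamma\beta<1$, and distinct if $\gamma\beta=1$. Then $R_n(\gamma)\lesssim\rho_n$. If $L$ is large, then $R_n(\gamma)\asymp\rho_n$.
\end{thm}

\begin{cor}
For Lipschitz curves, under the same assumptions, the minimax rate is $n^{-(1+\gamma)/(4K-1)}$ for $0\le\gamma\le1$ and $n^{-1/3}$ for $\gamma>1$.
\end{cor}

For instance, the uniform transversality condition of \citet[Example~4]{AY} gives $\gamma=1$. Under it, distinct proportions suffice for the upper bound $n^{-2/(4K-1)}$.

\begin{remark}
The lower bounds hold even when $f$ is standard normal and $\lambda$ is known. So not knowing the error density costs nothing in the rate. When $\gamma\beta\le1$, all $K$ curves can merge and then separate with their labels permuted. This is undetectable at amplitude $\delta_n$ and can occur on a set of measure $\delta_n^\gamma$. When $\gamma\beta>1$, two curves have contact of order at most $p<\beta$, and smoothness carries the labels through each meeting point. \qed
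\end{remark}

The assumption on subset sums cannot be dropped for small $\gamma$.

\begin{thm}\label{thm:res}
Let $K\ge3$, $\beta>1/2$ and $0<\gamma\beta\le1$, and let $\Lambda$ be distinct. Then $R_n(\gamma)\lesssim\delta_n^{\gamma(1+\beta)}$. If $\Lambda$ is not dissociated and $L$ is large, then $R_n(\gamma)\gtrsim n^{-\gamma(1+\beta)/(4+\gamma)}$.
\end{thm}

\subsection{Construction of estimator}\label{sec:constr}

The estimator depends on the class, but not on $\sigma$, $x_0$ or any other feature of $\theta$. All minimizers below are of continuous criteria over compact sets and are chosen measurably.

\subsubsection{Localization}\label{sec:loc}

Call the design \emph{regular} if the $X_i$ are distinct and every subinterval of $[0,1]$ of length $s\ge n^{-2/3}$ contains between $cns$ and $Cns$ of them. For suitable $c,C$, Chernoff's bound on a grid shows that this fails with probability $O(e^{-c'n^{1/3}})$. In all upper bounds we condition on a regular design.

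The class is compact (Appendix~\ref{app:3}). Suppose that each $\theta^\circ$ in it has a $d_1$-ball on which some estimator, with bounded loss, attains the desired rate uniformly. Cover the class by finitely many of the concentric balls of half the radius, and use the estimator belonging to one that contains $\wt\theta$. By Theorem~\ref{thm:cons}, the risk is at most the sum of the finitely many local risks, plus an exponentially small term. The same argument applies to $d_0$.

We may therefore assume that $\theta$ is within a small distance $\eta$ of a known $\theta^\circ$ and is labeled accordingly. Constants may depend on $\theta^\circ$.

\subsubsection{Estimating the conditional moments}

Let $\mu_i=\int y^if(y)\,dy$. Then $\E(Y^j\,|\,X=x)=P_j(m(x))$, where
\[
P_j(a)=\sum_{k=1}^K\lambda_k\sum_{i=0}^j\binom ji\mu_ia_k^{j-i}.
\]
Proposition~\ref{prop:local} below supplies bounded estimators $\wh\lambda$ and $\wh\mu_i$, with $\wh\mu_0=1$, such that
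\begin{equation}\label{eq:En}
E_n:=|\wh\lambda-\lambda|+\max_{i\le2K-1}|\wh\mu_i-\mu_i|\quad\text{satisfies}\quad\|E_n\|_{L^q(\mathbb P)}\lesssim n^{-1/2}\text{ for each }q<\infty.
\end{equation}
Let $\wh P_j$ be the plug-in version of $P_j$.

\subsubsection{Estimating the curves}

Put $h_0=r_n^{1/\beta}$. Put $h_*=\delta_n^{1/\beta}$ if $\gamma\beta\le1$, and $h_*=n^{-1/(2\beta+1+2(K-1)p)}$ otherwise. A \emph{scale} is a power of two in $[h_0,h_1]$, where $h_1$ is a small fixed power of two. Scales carry the weights
\[
\varpi(h)=1+\min\{|\log(h/h_0)|,\,|\log(h/h_*)|\}.
\]
These are bounded at the two scales that determine the risk, yet $\sum_h\varpi(h)^{-2}\lesssim1$. This is how logarithmic factors are avoided.

Fix $x$, and let $I_h$ be the dyadic interval of length $h$ containing it. Let $\mathcal W$ be the set of $w:[0,1]\to[-1,1]$ with $|w(s)-w(t)|\le|s-t|^{\beta'}$. For $u\in\Hol^K$, define
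\[
\mathcal C_h(u)=\max_{1\le j\le2K-1}\ \sup_{w\in\mathcal W}\ \frac1{\sqrt{nh}}\bigg|\sum_{X_i\in I_h}w\Big(\frac{X_i-\inf I_h}h\Big)\big(Y_i^j-\wh P_j(u(X_i))\big)\bigg|.
\]
Let $u=u^x$ minimize $\max_h\mathcal C_h(u)/\varpi(h)$ over $\{u\in\Hol^K:\sup|u-m^\circ|\le\eta\}$, and set $\wh m(x)=u^x(x)$. If $\gamma\beta\le1$ and $\Lambda$ is not dissociated, we add one step, replacing $\wh m$ by
\begin{equation}\label{eq:post}
\check m\in\operatorname*{arg\,min}_{v\in\Hol^K}\int_0^1\big(|v(x)-\wh m(x)|\wedge\delta_n\big)\,dx.
\end{equation}

The analysis uses the quantities
\[
\Delta_h=\sup_{I_h}|m-u^x|,\qquad g_h=\min_{j\ne k}\sup_{I_h}|m_j-m_k|,\qquad \zeta=1+\sqrt nE_n+\max_h\frac{\mathcal C_h(m)}{\varpi(h)}.
\]
Note that $g_h\ge g(x)$.

\begin{lemma}\label{lem:noise}
For each $q<\infty$, $\|\zeta\|_{L^q(\mathbb P)}\lesssim1$ uniformly in $x$.
\end{lemma}

\begin{lemma}\label{lem:comp}
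There are $A,B\ge1$, depending only on $K,\beta,L,\Lambda$, such that the following hold at every scale $h$ with $\Delta_h\ge Ah^\beta$.
\begin{enumerate}[label=(\alph*)]
\item If $g_h\ge B\Delta_h$, then $h^\beta g_h^{K-1}\lesssim\zeta\varpi(h)/\sqrt{nh}$.
\item If $\Lambda$ is dissociated, or if $\Lambda$ is distinct and $g_h\ge Ah^\beta$, then $h^{(2K-1)\beta}\lesssim\zeta\varpi(h)/\sqrt{nh}$.
\end{enumerate}
\end{lemma}

Part (a) detects a small displacement of separated curves, and part (b) detects an exchange of labels. The upper bounds follow by applying the lemma at the largest scale with $\Delta_h\ge Ah^\beta$.

\subsection{Moment matching with prescribed proportions}

Standard lower bounds for finite mixtures use two mixing measures with different weights. Here the proportions are estimable at rate $n^{-1/2}$, so we need two measures with the same weights.

\begin{lemma}\label{lem:match}
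If $\lambda$ has a unique smallest entry, there are $a,b\in\R^K$, whose $2K$ entries are all different, with $\sum_k\lambda_ka_k^j=\sum_k\lambda_kb_k^j$ for $1\le j\le2K-2$.
\end{lemma}

\section{Estimation of the error density and mixing proportions}\label{sec:err}

The result of this section needs neither \ref{A4} nor distinct proportions.

\begin{thm}\label{thm:err}
Let $\beta>1/2$. There are estimators $\wh\lambda$ and $\wh f$ with
\[
\sup_{\U_0}\E\min_\pi|\wh\lambda-\lambda_\pi|\lesssim n^{-1/2},\qquad\sup_{\U_0}\E\|\wh f-f\|_1\lesssim n^{-1/2}(\log n)^{1/4}.
\]
\end{thm}

The factor $n^{-1/2}$ is unavoidable already in the parametric submodels in which only $\sigma$ varies or, if $\Lambda$ has an interior point, only $\lambda$. The theorem follows from a local statement.

\begin{prop}\label{prop:local}
Let $\beta>1/2$ and $\theta^\circ\in\U_0$. There are an interval $I$, a number $\eta>0$ and estimators $\wh\lambda,\wh\mu_i,\wh f$ with the following property. Uniformly over regular designs and over $\theta\in\U_0$ with
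\begin{equation}\label{eq:near}
|\sigma-\sigma^\circ|+W_1(G,G^\circ)+|\lambda-\lambda^\circ|+\sup_I|m-m^\circ|\le\eta,
\end{equation}
the bound \eqref{eq:En} holds and $\E\|\wh f-f\|_1\lesssim n^{-1/2}(\log n)^{1/4}$.
\end{prop}

\subsection{Estimating equations}

For $\tau=(\lambda,a)$ with $\sum_k\lambda_k=1$ and $a\in\R^K$, put
\[
V_\tau(z)=\sum_k\lambda_ke^{a_kz},\qquad F(z)=\int e^{zy}f(y)\,dy=e^{\sigma^2z^2/2}\int e^{zy}\,dG(y).
\]
With $\tau=(\lambda,m(x))$, the function $M(z)=\E(e^{zY}\,|\,X=x)$ equals $FV_\tau$. Since $F$ is entire and $F'(0)=0$,
\begin{equation}\label{eq:ee}
\Gamma_j(\tau,M):=\oint_{|z|=R}\frac{z^jM(z)}{V_\tau(z)}\,dz=0,\qquad j=-2,0,1,2,\dots,
\end{equation}
for any circle that avoids the zeros of $V_\tau$. Separation makes these equations nonsingular, through the following fact.

\begin{lemma}\label{lem:div}
Let $\lambda$ have positive entries, and let $a_1<\dots<a_K$ with $a_2-a_1>\diam(\supp G)$. Let $Q(z)=\sum_{k\ge2}(\alpha_k+\alpha_k'z)e^{a_kz}$. If $FQ/V_\tau$ is entire, then $Q=0$.
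\end{lemma}

Let $x_0$ satisfy \ref{A3} for $\theta^\circ$, and put $\tau^\circ=(\lambda^\circ,m^\circ(x_0))$, with the locations in increasing order. Let $\mathbb H$ be the $L^2$ space of the circle $|z|=R$, viewed as a real Hilbert space.

\begin{lemma}\label{lem:inv}
For some $R$, there is a bounded $C^2$ map $\Psi$ on $\mathbb H$, with bounded first and second derivatives, such that
\[
\Psi(FV_\tau)=(\tau,\mu_1,\dots,\mu_{2K-1})
\]
whenever $G$ is as in \ref{A1} and $(\sigma,G,\tau)$ is close enough to $(\sigma^\circ,G^\circ,\tau^\circ)$. The $\tau$-component of $\Psi$ takes values in a compact convex set $\mathcal T$ on which the weights are positive and the locations strictly increasing.
\end{lemma}

\subsection{Construction of estimator}\label{sec:errconstr}

Let $I$ be a short interval containing $x_0$. From the design points in $I$, form $N'\asymp n/N$ disjoint blocks, each of $N=\lceil\sqrt n\log n\rceil$ consecutive points. For block $c$, let
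\[
\wh M_c(z)=\frac1N\sum_{i\in c}e^{zY_i},\qquad(\wh\tau_c,\wh\mu^{(c)})=\Psi(\wh M_c).
\]
The estimators $\wh\lambda$ and $\wh\mu_i$ are the averages over the blocks of the corresponding coordinates.

Choose $b>0$ so large that, for all $\tau\in\mathcal T$, one term of $V_\tau$ dominates the sum of the others by a factor two on each line $\re z=\pm b$. Then $|V_\tau|\gtrsim1$ on these lines. Put $\wh F=\frac1{N'}\sum_c\wh M_c/V_{\wh\tau_c}$, and
\[
\wh f(y)=\frac1{2\pi}\int_{|t|\le L\sqrt{\log n}}e^{-(\pm b+it)y}\,\wh F(\pm b+it)\,dt,
\]
where the sign is that of $y$. If $\|\wh f\|_1>2$, replace $\wh f$ by zero. This bounds the loss and does not increase it.

\section{Discussion}\label{sec:disc}

The statistical cost of the model \eqref{eq:model} comes from the smoothness of the curves and the way they meet. The unknown error density does not affect the rate.

Three questions remain open. First, Theorem~\ref{thm:res} does not give the exact exponent when $K\ge3$, $0<\gamma\beta<1$ and the proportions have equal subset sums. Second, for $\beta\le1/2$ we prove uniform consistency but no rate. Third, we do not know whether the logarithm in Theorem~\ref{thm:err} is needed. In addition, our localization and constants rest on compactness, and we make no claim of computational efficiency.

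\appendix
\section{Proofs}\label{app}

\subsection{A guide to the proofs}

The upper bounds in Appendix~\ref{app:4} use \eqref{eq:En}. This is proved in Appendix~\ref{app:5}, which does not depend on Appendix~\ref{app:4}. All lower bounds, including Proposition~\ref{prop:nec}, are collected in Appendix~\ref{app:low}.

We repeatedly use the Marcinkiewicz--Zygmund inequality in this form: a sum of $s$ independent centered variables, each of $L^q$ norm at most $v$, has $L^q$ norm at most $C_qv\sqrt s$ for $q\ge2$.

\subsection{Proofs for Section~\ref{sec:model}}\label{app:3}

\begin{lemma}\label{lem:type}
Let $\gamma\beta>1$ and $p=\lfloor1/\gamma\rfloor$, so that $p\le\ell$. Uniformly over $\theta\in\U_\gamma$ and $j\ne k$, the difference $d=m_j-m_k$ satisfies
\[
\max_{0\le i\le p}|d^{(i)}(x)|\gtrsim1\quad\text{for all }x.
\]
Consequently, $d$ has finitely many zeros, and $\sup_I|d|\gtrsim|I|^p$ for all sufficiently short intervals $I$. Moreover, $g\gtrsim1$ if $p=0$, and $\Leb\{g<t\}\lesssim t^{1/p}$ if $p\ge1$.
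\end{lemma}

\begin{proof}
Let $\alpha$ be the maximum at $x$, and put $s=(p+1)\wedge\beta>1/\gamma$. By Taylor's formula, $|d|\lesssim\alpha+h^s$ on an interval of length $h$ containing $x$. So \ref{A4} gives $h\lesssim(\alpha+h^s)^\gamma$. Taking $h$ to be a small constant yields $\alpha\gtrsim1$.

It follows that the zeros of $d$ are isolated. By equivalence of norms on polynomials of degree at most $\ell$, we also get $\sup_I|d|\ge c|I|^p-C|I|^\beta$.

Finally, by equicontinuity, $[0,1]$ is a union of boundedly many intervals on each of which $|d^{(i)}|\ge c$ for some $i\le p$. On such an interval, $\{|d|<t\}$ has measure at most $C_i(t/c)^{1/i}$ if $i\ge1$, by the sublevel set estimate \citep{CCW}. It is empty if $i=0$ and $t\le c$.
\end{proof}

\subsubsection{Proof of Proposition~\ref{prop:ident}}

By continuity in $x$, we have $\phi_\sigma*G*\nu_x=\phi_{\sigma'}*G'*\nu'_x$ for every $x$. If $\sigma\ne\sigma'$, canceling the smaller Gaussian equates a compactly supported measure with one of full support. Hence $\sigma=\sigma'$ and $G*\nu_x=G'*\nu'_x$.

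Let $D$ and $D'$ be the diameters of $\supp G$ and $\supp G'$. By symmetry, assume $D'\le D$, and work at a point $x_0$ satisfying \ref{A3} for $\theta$. The $K$ translates of $\supp G$ have convex hulls $[s_k,s_k+D]$ with $s_{k+1}-s_k>D$. The support of $G*\nu_{x_0}$ contains all the endpoints of these intervals. It is also covered by the hulls $J_1',\dots,J_K'$ of the translates of $\supp G'$, which have length $D'$ and which we order from left to right.

If $D'<D$, the $K+1$ points $s_1,\dots,s_K,s_K+D$ are pairwise more than $D'$ apart, which is impossible. So $D'=D$. Each $J'_k$ then contains exactly one of the $s_i$, which must be $s_k$. Likewise it contains $s_k+D$. Hence $J_k'=[s_k,s_k+D]$. Restricting the two measures to $J_1'$ shows that $G'$ is a translate of $G$, and both are centered, so $G=G'$. The Fourier transform of $G$ has isolated zeros, and therefore $\nu_x=\nu'_x$ for all $x$.

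Since $\nu_{x_0}$ has $K$ atoms, we may relabel so that $\lambda'=\lambda$. Under \ref{B1}, the sets $\{k:m_k(x)=y\}$ and $\{k:m'_k(x)=y\}$ have the same weight for all $x,y$, so they are equal. Under \ref{B2}, we have $m(x)=m'(x)$ on the dense set $\{g>0\}$, and hence everywhere.

Under \ref{B3}, $g$ has finitely many zeros. Between consecutive zeros, $(\lambda',m')=(\lambda_\pi,m_\pi)$, where $\pi$ is constant by continuity. Let $\pi_-$ and $\pi_+$ be the permutations on the two sides of a zero. Since $m_k'$ is $C^\ell$, the functions $m_{\pi_-(k)}$ and $m_{\pi_+(k)}$ have the same derivatives of orders $0,\dots,\ell$ there. Lemma~\ref{lem:type} gives $\pi_-=\pi_+$. \qed

\subsubsection{Proof of Theorem~\ref{thm:cons}}

Use the weak-$*$ topology for $p_X$, the weak topology for $G$, and the uniform topology for $m$. Conditions \ref{A1} and \ref{A2} define a compact metrizable set. Condition \ref{A3} is closed because $\diam(\supp G)$ is lower semicontinuous, and \ref{A4} is closed by Fatou's lemma. Thus $\U(\omega)$ is compact, and $d_0,d_1$ are continuous on it.

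The joint distribution function $\mathbb F_\theta$ of $(X,Y)$ depends continuously on $\theta$ at each point. Since each $\mathbb F_\theta$ is a continuous function, the dependence is continuous in the supremum norm. By compactness and Proposition~\ref{prop:ident}, $\|\mathbb F_\theta-\mathbb F_{\theta'}\|_\infty$ is bounded away from zero over pairs at distance at least $\eta$.

Let $\wt\theta$ minimize $\|\mathbb F_\theta-\mathbb F_n\|_\infty$, where $\mathbb F_n$ is the empirical distribution function. Then $\|\mathbb F_{\wt\theta}-\mathbb F_\theta\|_\infty\le2\|\mathbb F_n-\mathbb F_\theta\|_\infty$. The distribution-free bound $\mathbb P(\|\mathbb F_n-\mathbb F_\theta\|_\infty>t)\le Ce^{-cnt^2}$ of \citet{Kie} completes the proof. \qed

\subsection{Proofs for Section~\ref{sec:reg}: upper bounds}\label{app:4}

\subsubsection{Proof of Lemma~\ref{lem:noise}}

On the cube $[-L,L]^K$ we have $|\wh P_j-P_j|\lesssim E_n$. So replacing $\wh P_j$ by $P_j$ changes $\mathcal C_h(m)$ by $O(\sqrt nE_n)$. The variables $Z_i=Y_i^j-P_j(m(X_i))$ are independent and centered, with bounded moments of all orders.

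Each $w\in\mathcal W$ is a sum $\sum_{l\ge0}w_l$, where $|w_l|\lesssim2^{-l\beta'}$ and $w_l$ is constant on dyadic intervals of length $2^{-l}$. Hence the supremum over $w$ of the weighted sum of the $Z_i$ is at most a constant times
\[
\sum_{l\ge0}2^{-l\beta'}\sum_J\Big|\sum_{X_i\in J}Z_i\Big|,
\]
where $J$ runs over the $2^l$ dyadic pieces of $I_h$. By the Marcinkiewicz--Zygmund and Cauchy--Schwarz inequalities, this has $L^q$ norm $\lesssim\sum_l2^{-l(\beta'-1/2)}\sqrt{nh}\lesssim\sqrt{nh}$.

Thus $\E\,\mathcal C_h(m)^q\lesssim1$. Bound the $q$th power of the maximum over $h$ by the sum of the $q$th powers, and use $\sum_h\varpi(h)^{-q}\lesssim1$ for $q\ge2$. \qed

\subsubsection{Proof of Lemma~\ref{lem:comp}}

Write $u=u^x$.

\medskip\noindent\textbf{Step 1: a subinterval on which the configuration is stable.}
Consider all differences $d$ of two of the $2K$ functions $m_k,u_k$. On $I_h$, each is within $O(h^\beta)$ of a polynomial $T_d$ of degree at most $\ell$. Normalize the nonzero $T_d$ to have supremum norm one on $I_h$. By compactness, their product has supremum norm bounded below by a constant depending only on $K$ and $\ell$. At a point $t_0$ where the product is largest in modulus, every factor therefore satisfies $|T_d(t_0)|\gtrsim\sup_{I_h}|T_d|$.

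We also have $|T_d'|\lesssim h^{-1}\sup_{I_h}|T_d|$. So there is an interval $J\subset I_h$, containing $t_0$ and of length $\asymp h$, such that for all $d$ and all $t\in J$,
\begin{equation}\label{eq:stable}
|d(t)-d(t_0)|\le\tfrac14|d(t_0)|+C_0h^\beta,\qquad|d(t)|\ge c_1\sup_{I_h}|d|-C_0h^\beta.
\end{equation}
Here $c_1\le1$ and $C_0$ depend only on $K,\beta,L$. We take $A\ge2C_0/c_1$. If $\sup_{I_h}|d|\ge Ah^\beta$, then $d$ has constant sign on $J$, and $|d|\ge\frac{c_1}2\sup_{I_h}|d|$ there.

\medskip\noindent\textbf{Step 2: reduction to test polynomials.}
Suppose that $\psi_t$, $t\in J$, are polynomials of degree at most $2K-1$ whose coefficients have bounded $\beta'$-H\"older norm as functions of $t$. Suppose also that
\begin{equation}\label{eq:signal}
\sum_k\lambda_k\big(\psi_t(m_k(t))-\psi_t(u_k(t))\big)\ge S>0\qquad(t\in J).
\end{equation}
We claim that $S\lesssim\zeta\varpi(h)/\sqrt{nh}$.

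By the definition of $u$, both $\mathcal C_h(u)$ and $\mathcal C_h(m)$ are at most $\zeta\varpi(h)$. Subtracting, and replacing $\wh P_j$ by $P_j$, gives
\begin{equation}\label{eq:resid}
\bigg|\sum_{X_i\in I_h}w\Big(\frac{X_i-\inf I_h}h\Big)\big(P_j(m(X_i))-P_j(u(X_i))\big)\bigg|\lesssim\zeta\varpi(h)\sqrt{nh}
\end{equation}
for all $w\in\mathcal W$ and $1\le j\le2K-1$.

The polynomials $y\mapsto\sum_i\binom ji\mu_iy^{j-i}$ are monic with bounded coefficients. Expanding $\psi_t$ in this basis, the left side of \eqref{eq:signal} becomes $\sum_jc_j(t)\{P_j(m(t))-P_j(u(t))\}$, where the $c_j$ have bounded $\beta'$-H\"older norm. Let $\kappa$ be the tent function of height one supported on $J$. After rescaling, each $\kappa c_j$ is a bounded multiple of an element of $\mathcal W$. Since the design is regular and $h\ge n^{-1/2}$, we have $\sum_i\kappa(X_i)\gtrsim nh$. Applying \eqref{eq:resid} to $\kappa c_j$ and summing over $j$ proves the claim.

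\medskip\noindent\textbf{Step 3: part (a).}
Put $B=8/c_1$ and $s=c_1g_h/2$, and choose $k$ with $\sup_{I_h}|m_k-u_k|=\Delta_h$. For $t\in J$, the pair $(a,b)=(m(t),u(t))$ lies in a fixed convex subset of $[-L,L]^{2K}$, defined as follows: the $a_j$ are in a fixed order with gaps at least $s$, and $|a-b|\le s/4$.

For $(a,b)$ in this set and $r=(r_j)_{j\ne k}\in[0,1]^{K-1}$, put
\[
v_j=b_j+r_j(a_j-b_j),\qquad W=\prod_{i<j;\ i,j\ne k}(v_j-v_i).
\]
The function $W$ has constant sign. Define a polynomial $\psi$ of degree $K$ by $\psi(0)=0$ and
\[
\psi'(y)=\frac{\int\prod_{j\ne k}(y-v_j)\,W\,dr}{\int W\,dr}.
\]
Up to sign, the integrand in the numerator is the Vandermonde determinant of $y$ and the $v_j$. For $j\ne k$, its integral over $y$ between $b_j$ and $a_j$ and over $r$ vanishes, by antisymmetry in $y$ and $v_j$. So $\psi(a_j)=\psi(b_j)$ for $j\ne k$. Between $b_k$ and $a_k$, the derivative $\psi'$ has constant sign and modulus at least $(s/2)^{K-1}$. Hence $\psi$ or $-\psi$ satisfies \eqref{eq:signal} throughout $J$, with $S\gtrsim\Delta_hs^{K-1}\gtrsim h^\beta g_h^{K-1}$.

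It remains to check regularity. Each coefficient of $\psi'$ is the mean of a fixed polynomial $\Pi(v)$ under the probability density proportional to $W$. Its derivative in a coordinate of $(a,b)$ is the mean of $\partial\Pi$, plus the covariance of $\Pi$ and $\partial\log|W|$. The first term is bounded. So is the second, because $\Pi$ oscillates by $O(s)$ and $\partial\log|W|=O(1/s)$. The coefficients are therefore Lipschitz in $(a,b)$, uniformly in $s$, and so $\beta'$-H\"older in $t$. Step~2 proves (a).

\medskip\noindent\textbf{Step 4: part (b).}
Let $\alpha\le1/2$ be a small constant, and put $s_0=c_1Ah^\beta/4$. The values of the $2K$ curves at $t_0$ have fewer than $2K^2$ mutual distances. So there is $s=\alpha^is_0$, with $0\le i\le2K^2$, such that no distance lies in $(\alpha s,s]$. Being within $\alpha s$ at $t_0$ is then an equivalence relation on the curves, and we call its classes clusters. The \emph{net weight} of a cluster is the total weight of its $m_j$ minus the total weight of its $u_j$.

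By Step~1, $|m_k(t_0)-u_k(t_0)|\ge2s_0$ for some $k$. So $m_k$ and $u_k$ lie in different clusters. We claim that some cluster has net weight of modulus at least a constant $c_\Lambda>0$.

If $\Lambda$ is dissociated, the cluster of $m_k$ has this property, by compactness of $\Lambda$. In the other case, let $c_\Lambda$ be a lower bound for all $\lambda_j$ and all $|\lambda_i-\lambda_j|$, $i\ne j$. Since $g_h\ge Ah^\beta$, the $m_j$ lie in $K$ different clusters. Suppose that all net weights had modulus less than $c_\Lambda$. Then each of these clusters would contain at least one $u_i$, hence exactly one, and its label would be that of $m_j$. For $j=k$ this is a contradiction.

Fix a cluster as in the claim, and take $A$ so large that $C_0h^\beta\le\alpha s/2$. By \eqref{eq:stable}, throughout $J$ its members stay within $2\alpha s$ of each other, and at least $s/2$ from all other curves. Let
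\[
\psi_t(y)=\prod_v\big(y-v(t)\big),
\]
where $v$ runs over the at most $2K-1$ curves outside the cluster. The coefficients of $\psi_t$ have bounded $\beta'$-H\"older norm, and $\psi_t$ vanishes on the curves outside the cluster. Its values on the members of the cluster have a fixed sign, have modulus $\gtrsim h^{(2K-1)\beta}$, and agree up to factors $1+O(\alpha)$.

For $\alpha$ small in terms of $K$ and $c_\Lambda$, it follows that $\psi_t$ or $-\psi_t$ satisfies \eqref{eq:signal} with $S\gtrsim h^{(2K-1)\beta}$. Step~2 proves (b). \qed

\subsubsection{Upper bounds in Theorems~\ref{thm:main} and~\ref{thm:res}}

Choose the constants in the order $A$ and $B$, then $h_1$, then $\eta$. If $\gamma\beta>1$, Lemma~\ref{lem:type} lets us choose $h_1$ so small that
\begin{equation}\label{eq:gh}
g_h\ge ch^p\ge2^\beta ABh^\beta\qquad(h\le h_1).
\end{equation}
Take $\eta<Ah_1^\beta/2$, and small enough for Proposition~\ref{prop:local}. Then $\Delta_{h_1}<Ah_1^\beta$. Write $e(x)=|\wh m(x)-m(x)|$ and $\delta=\delta_n$.

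The quantity $\Delta_h$ increases with $h$. Suppose that $\Delta_{h'}<Ah'^\beta$ at a scale $h'$. If the same inequality holds at all smaller scales, then $e(x)\lesssim r_n$. Otherwise, the largest scale $h<h'$ at which it fails satisfies
\begin{equation}\label{eq:crit}
Ah^\beta\le\Delta_h\le2^\beta Ah^\beta,\qquad e(x)\lesssim h^\beta.
\end{equation}
We call this scale critical.

Put $\vartheta=(K-1)\beta/(\beta+\frac14)$. Since $\varpi(h)\lesssim(h/h_0)^{1/4}$, the conclusion of Lemma~\ref{lem:comp}(a) gives $(h/h_0)^{\beta+1/4}\lesssim\zeta g(x)^{1-K}$. Hence it implies
\begin{equation}\label{eq:ea}
h^\beta\lesssim r_n\,\zeta\,g(x)^{-\vartheta}.
\end{equation}
When $\gamma\beta\le1$, the conclusion of Lemma~\ref{lem:comp}(b) gives $(h/h_*)^{(2K-1)\beta+1/2}\lesssim\zeta(1+|\log(h/h_*)|)$. Hence it implies
\begin{equation}\label{eq:eb}
h^\beta\lesssim\delta\zeta.
\end{equation}
Finally, summing over dyadic values of $g$ shows that, if $\Leb\{g<t\}\lesssim t^{\gamma'}$ and $s>\gamma'$, then
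\begin{equation}\label{eq:int}
\int_0^1\min\{1,(t/g)^s\}\,dx\lesssim t^{\gamma'}.
\end{equation}

\medskip\noindent\textbf{Case 1: $\gamma\beta\le1$ and $\Lambda$ dissociated.}
Take $h'=h_1$. By \eqref{eq:eb}, we always have $e(x)\lesssim\delta\zeta$. At the critical scale, either $g_h\ge B\Delta_h$ and \eqref{eq:ea} holds, or $g(x)\le g_h\lesssim h^\beta\lesssim\delta\zeta$. Thus, for a constant $C\ge1$,
\[
e(x)\lesssim\bar e(x):=\delta\zeta\,\mathbf 1\{g(x)\le C\delta\zeta\}+r_n\zeta\,g(x)^{-\vartheta}\,\mathbf 1\{g(x)\ge\delta\}.
\]
For any $s>\gamma$, the first term is $\lesssim\delta\zeta^{s+1}\min\{1,(\delta/g)^s\}$. For the second, put $\vartheta'=(4K-4)\beta/(2\beta+1)$. Then $\vartheta'>\vartheta$ and $r_n=\delta^{1+\vartheta'}$. A dyadic sum gives
\[
r_n\int_{\{g\ge\delta\}}g^{-\vartheta}\,dx\lesssim r_n(1+\delta^{\gamma-\vartheta'})=r_n+\delta^{1+\gamma}.
\]
By Minkowski's inequality, Lemma~\ref{lem:noise} and \eqref{eq:int},
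\begin{equation}\label{eq:ebar}
\Big\|\int_0^1\bar e(x)\,dx\Big\|_{L^q(\mathbb P)}\lesssim r_n+\delta^{1+\gamma}\qquad\text{for each }q<\infty.
\end{equation}
This proves the bound in Case~1, which includes all distinct $\Lambda$ when $K=2$.

\medskip\noindent\textbf{Case 2: $0<\gamma\beta\le1$, $K\ge3$ and $\Lambda$ distinct.}
We first show that $e\wedge\delta\lesssim\bar e$. Let $h'$ be the largest scale with $2^\beta ABh'^\beta\le g(x)$. If there is none, then $g(x)\lesssim r_n\le\delta$, and we are done. Otherwise $h'^\beta\asymp g(x)$.

If $\Delta_{h'}\ge Ah'^\beta$, then Lemma~\ref{lem:comp}(b) applies at $h'$, and \eqref{eq:eb} gives $g(x)\lesssim\delta\zeta$. If not, any critical scale $h<h'$ has $g_h\ge B\Delta_h$, so \eqref{eq:ea} holds. In each case $e\wedge\delta\lesssim\bar e$.

For $K\ge3$ and $\beta>1/2$, we have $\vartheta'\ge8\beta/(2\beta+1)>1/\beta\ge\gamma$, so $r_n\le\delta^{1+\gamma}$. By \eqref{eq:ebar}, the variable $Z=\int(e\wedge\delta)\,dx$ has all its $L^q$ norms $\lesssim\delta^{1+\gamma}$. The estimator \eqref{eq:post} satisfies $\int(|\check m-m|\wedge\delta)\,dx\le2Z$. Hence
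\[
v:=\Leb\{|\check m-m|>\delta\}\le2Z/\delta.
\]

We claim that $\sup|\check m-m|\lesssim\delta+v^\beta$. This is clear if $v=0$ or $v\ge1/2$. Otherwise, on any interval of length $2v$, each coordinate of $\check m-m$ is within $O(v^\beta)$ of a polynomial of degree at most $\ell$. This polynomial is $O(\delta+v^\beta)$ on at least half of the interval, in measure. By Remez's inequality, it is $O(\delta+v^\beta)$ on all of the interval. This proves the claim, and therefore
\[
\E\int|\check m-m|\,dx\lesssim\E\big[Z+(Z/\delta)^{1+\beta}\big]\lesssim\delta^{\gamma(1+\beta)}.
\]
This is the upper bound of Theorem~\ref{thm:res}. When $\gamma\beta=1$ it equals $\delta^{1+\gamma}$, as Theorem~\ref{thm:main} requires.

\medskip\noindent\textbf{Case 3: $\gamma\beta>1$.}
Take $h'=h_1$. By \eqref{eq:gh} and \eqref{eq:crit}, Lemma~\ref{lem:comp}(a) applies at the critical scale. If $p=0$, then $g\gtrsim1$. If $p=1$ and $K=2$, then $\vartheta<1$ and $\Leb\{g<t\}\lesssim t$. In both situations $\int g^{-\vartheta}\lesssim1$, and \eqref{eq:ea} gives risk $O(r_n)$.

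Otherwise $(K-1)p\ge2$ and $\beta>1$. Put $y=h/h_*$ and $\bar g=g(x)/h_*^p$. Since $g_h\gtrsim g(x)\vee h^p$, Lemma~\ref{lem:comp}(a) reads
\[
y^{\beta+1/2}(\bar g\vee y^p)^{K-1}\lesssim\zeta(1+|\log y|).
\]
For $y\ge1$, this gives $y^\beta\lesssim\zeta(\bar g\vee1)^{1-K}$. For $y<1$, it gives $y^{\beta+3/4}\lesssim\zeta(\bar g\vee1)^{1-K}$. With $s=(K-1)\beta/(\beta+\frac34)$, we obtain
\[
e(x)\lesssim r_n+\zeta h_*^\beta\min\{1,(h_*^p/g(x))^s\}.
\]
Now $sp\ge2\beta/(\beta+\frac34)>1$. Lemma~\ref{lem:type} and \eqref{eq:int} with $\gamma'=1/p$ give risk $\lesssim r_n+h_*^{\beta+1}=\rho_n$. \qed

\subsection{Proofs of the lower bounds}\label{app:low}

\subsubsection{Proof of Lemma~\ref{lem:match}}

Let $\lambda_1$ be the smallest entry. Define positive heights $d_{2j-1}=\lambda_1$ for $1\le j\le K$, and $d_{2j}=\lambda_{j+1}-\lambda_1$ for $1\le j<K$. For a unit vector $s\in\R^{2K-1}$, cut $[0,1]$ into consecutive intervals of lengths $s_i^2$. Let $D_s$ equal $\operatorname{sign}(s_i)\,d_i$ on the $i$th interval.

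The map $s\mapsto(\int y^jD_s(y)\,dy)_{0\le j\le2K-3}$ is odd and continuous, from the sphere $S^{2K-2}$ to $\R^{2K-2}$. By the Borsuk--Ulam theorem it has a zero $s$. A nonzero step function orthogonal to all polynomials of degree at most $2K-3$ changes sign at least $2K-2$ times. So all $2K-1$ intervals are nondegenerate and the signs alternate. We may assume that the first sign is positive.

Extended by zero, $D_s$ has successive jumps $\lambda_1,-\lambda_2,\lambda_2,\dots,-\lambda_K,\lambda_K,-\lambda_1$. Let $a_k$ be the position of the jump $\lambda_k$, and $b_k$ that of the jump $-\lambda_k$. Then $D_s$ is the difference of the distribution functions of $\sum\lambda_k\delta_{a_k}$ and $\sum\lambda_k\delta_{b_k}$. Integration by parts gives the result. \qed

\subsubsection{Common setup}

We take $p_X=1$, $\sigma=1$, $G=\delta_0$ and a fixed $\lambda\in\Lambda$. Call a vector $a$ centered if $\sum\lambda_ka_k=0$. Let $\nu,\nu'$ be probability measures on $[-L,L]$, with $\nu'$ centered. Jensen's inequality gives $\phi_1*\nu'\ge e^{-L^2/2}\phi_1$. The Hermite expansion then yields, as in \citet{WY},
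\begin{equation}\label{eq:kl}
\mathrm{KL}(\phi_1*\nu\,\|\,\phi_1*\nu')\lesssim\sum_{j\ge1}\frac1{j!}\Big(\int y^j\,d(\nu-\nu')\Big)^2.
\end{equation}

We use Assouad's lemma, whose one-coordinate case is the two-point method \citep[Chapter~2]{Tsy}. Suppose that the hypotheses arise from independent binary choices on $N$ disjoint cells. Suppose that each choice changes $m$ by $\gtrsim v$ in $L^1$, and changes the law of the sample by $O(1)$ in Kullback--Leibler divergence. Then the labeled $L^1$ risk is $\gtrsim Nv$.

In each application, all hypotheses agree on $[1/2,1]$, where their curves are pairwise at $L^1$ distance at least a constant $c$. Truncate an estimator at $\pm L$, and relabel it to fit these curves best on $[1/2,1]$. If $\mathcal L<c/2$, this recovers the optimal permutation. Otherwise the labeled loss is at most $2L\lesssim\mathcal L$. So the lower bounds also hold for $\mathcal L$.

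Let $\chi(t)=(t(1-t))_+^\beta$. This function is $\beta$-H\"older on $\R$, its derivatives up to order $\ell$ vanish at $0$ and $1$, and $\Leb\{t\in[0,1]:\chi(t)<s\}\lesssim1\wedge s^{1/\beta}$. In each construction below, the H\"older norms and margin constants are bounded independently of $n$. So the hypotheses lie in $\U_\gamma$ when $L$ is large.

\subsubsection{Lower bound in Theorem~\ref{thm:main}}

\textbf{The term $r_n$.} Take constant curves more than $\xi+1$ apart. On each of $\asymp1/h_0$ cells of length $h_0$ in $[0,1/2]$, either add to $m_1$ a rescaled copy of $\chi$ multiplied by $h_0^\beta$, or leave it unchanged. Revealing the labels shows that each choice has divergence $\lesssim nh_0^{2\beta+1}=1$. The risk is therefore $\gtrsim h_0^\beta=r_n$.

\medskip\noindent\textbf{The case $\gamma\beta\le1$.} Take $a,b$ from Lemma~\ref{lem:match}. After a common affine map, both are centered and the gaps of $a$ are at least $2^\beta\xi$. Put $h=\delta_n^{1/\beta}$ and $N=\lceil h^{\gamma\beta-1}/4\rceil$, so that $Nh\le1/2$ and $Nh\asymp h^{\gamma\beta}$. For $0\le i<N$, choose on $[ih,(i+1)h]$ between
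\[
m(x)=h^\beta\chi(x/h-i)\,a\qquad\text{and}\qquad m(x)=h^\beta\chi(x/h-i)\,b.
\]
On $[Nh,1]$, let $m(x)=(x-Nh)^\beta a$. Then \ref{A3} holds at $x_0=1$. Since $\gamma\beta\le1$, for $t\le1$ we have
\[
\Leb\{g<t\}\lesssim h^{\gamma\beta}\big(1\wedge t^{1/\beta}/h\big)+t^{1/\beta}\lesssim t^\gamma.
\]
By \eqref{eq:kl}, each choice has divergence $\lesssim nh\cdot h^{(4K-2)\beta}=1$. The risk is $\gtrsim Nh^{1+\beta}\asymp\delta_n^{1+\gamma}$.

\medskip\noindent\textbf{The case $\gamma\beta>1$.} If $p=0$, then $\rho_n\asymp r_n$, so let $p\ge1$. Fix a centered $a$ with gaps at least $\xi$. The map $a\mapsto(\sum_k\lambda_ka_k^j)_{1\le j\le K-1}$ has rank $K-1$ at this point. So there is a smooth curve $a(s)$ along which it is constant, with $a(0)=a$ and $a'(0)\ne0$. Let $\varphi\ne0$ be a smooth function supported in $[1,2]$. With $h=h_*$, compare
\[
m(x)=x^pa\qquad\text{and}\qquad m'(x)=x^p\,a\big(h^{\beta-p}\varphi(x/h)\big).
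\]
Their difference has the form $h^\beta\Theta_h(x/h)$, where $\Theta_h$ is supported in $[1,2]$ and its derivatives of each order are bounded uniformly in $h$. Both hypotheses have $g(x)\gtrsim x^p$, which gives \ref{A4} because $1/p\ge\gamma$.

The moments of $\nu_x$ and $\nu_x'$ agree for $j<K$. For $j\ge K$, they differ by at most $C^jh^{pj+\beta-p}$, and only for $x\in[h,2h]$. By \eqref{eq:kl}, the divergence is $\lesssim nh^{1+2\beta+2(K-1)p}=1$. The risk is $\gtrsim h^{1+\beta}$. \qed

\subsubsection{Proposition~\ref{prop:nec} and the lower bound in Theorem~\ref{thm:res}}

Fix a vector $a$ with gaps at least $2^\beta\xi$. Suppose first that $\lambda_1=\lambda_2$ and $\gamma\beta\le1$. Let $m(x)=|x-1/2|^\beta a$, and obtain $m'$ by exchanging the first two curves on $[0,1/2]$ only. Both satisfy \ref{A4}, they give the same law, and $\mathcal L(m,m')>0$.

Suppose next that $\lambda$ has two equal subset sums. Then $\lambda(S)=\lambda(S')$ for some disjoint nonempty sets $S,S'$. Put $v=\mathbf 1_S-\mathbf 1_{S'}$. Choose $w\in\R^K$ that has distinct entries and $\lambda$-weighted sum zero on each of $S$, $S'$ and the complement of their union. The vectors $a^\pm=\pm v+\epsilon w$ are centered and have gaps $\gtrsim\epsilon$ for small $\epsilon$. The terms of order zero in $\epsilon$ of their weighted $j$th moments agree, and the terms of order one vanish. So these moments differ by at most $C^j\epsilon^2$. Compare the two hypotheses
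\[
m^\pm(x)=h^\beta\chi(x/h)\,a^\pm+(x-h)_+^\beta\,a.
\]

For $\gamma=0$, take $h=1/2$ and $\epsilon=0$. The two laws then coincide, which completes the proof of Proposition~\ref{prop:nec}.

For $0<\gamma\beta\le1$, take $h=n^{-\gamma/(4+\gamma)}$ and $\epsilon=ch^{1/\gamma-\beta}$ with $c$ small. For $t\le1$,
\[
\Leb\{g<t\}\lesssim h\big(1\wedge(t/h^{1/\gamma})^{1/\beta}\big)+t^{1/\beta}\lesssim t^\gamma.
\]
By \eqref{eq:kl}, the divergence is $\lesssim nh(\epsilon h^\beta)^4\lesssim1$. The risk is $\gtrsim h^{1+\beta}$, as claimed. \qed

\subsection{Proofs for Section~\ref{sec:err}}\label{app:5}

\subsubsection{Proof of Lemma~\ref{lem:div}}

Let $[s_-,s_+]$ be the convex hull of $\supp G$, and pick $c$ with $s_+<c<s_-+a_2-a_1$. By assumption,
\[
H(z)=e^{-cz}\,\frac{Q(z)}{V_\tau(z)}\int e^{zy}\,dG(y)
\]
is entire. For large $b$, the last term of $V_\tau$ dominates on $\re z\ge b$, and the first term dominates on $\re z\le-b$. Hence
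\[
|H(z)|\lesssim(1+|z|)\times\begin{cases}e^{(s_+-c)\re z},&\re z\ge b,\\ e^{(s_-+a_2-a_1-c)\re z},&\re z\le-b.\end{cases}
\]
In both cases the exponential is at most one.

To treat the strip, consider the functions $z\mapsto\sum_k\lambda_kw_ke^{a_kz}$ with $|w_k|=1$. They form a compact family of nonzero entire functions. So there is $c_0>0$ such that each has modulus at least $c_0$ on some circle centered at zero, with radius in $[b,b+1]$. Taking $w_k=e^{ia_kt}$ gives such a circle for $V_\tau$, centered at $it$. The maximum principle yields $|H(s+it)|\lesssim1+|t|$ for $|s|\le b$.

By Liouville's theorem, $H$ is a polynomial. It tends to zero along the real axis, so $H=0$ and hence $Q=0$. \qed

\subsubsection{Proof of Lemma~\ref{lem:inv}}

Write $F$ and $V$ for the functions at the base point, and $M^\circ=FV$. Consider the finite-dimensional space of functions $Q$ in Lemma~\ref{lem:div}. Those for which $FQ/V$ has no pole in $|z|<R$ form a subspace. These subspaces decrease with $R$ and have trivial intersection, so they are trivial for large $R$. Fix such an $R$, with $V\ne0$ on $|z|=R$.

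A tangent vector $\dot\tau=(\dot\lambda,\dot a)$, with $\sum_k\dot\lambda_k=0$, changes $V$ by
\[
\dot V(z)=\sum_k(\dot\lambda_k+\lambda_k\dot a_kz)e^{a_kz}.
\]
It changes $\Gamma_j(\tau,M^\circ)$ by $-\oint z^jF\dot V/V\,dz$. Suppose that all these derivatives vanish. Those with $j\ge0$ show that $F\dot V/V$ has no pole in the disc, since any pole could be detected by multiplying by a polynomial.

Choose $\alpha,\alpha'$ so that $Q=\dot V-(\alpha+\alpha'z)V$ has no term in $e^{a_1z}$. Then $FQ/V$ has no pole in the disc, so $Q=0$ and $\dot V=(\alpha+\alpha'z)V$. Since $\dot V(0)=0$, we have $\alpha=0$. The equation with $j=-2$ then gives $\alpha'=0$. Thus $\dot V=0$, and so $\dot\tau=0$.

We can therefore select $2K-1$ of the real and imaginary parts of the $\Gamma_j$ whose Jacobian in $\tau$ is invertible at $(\tau^\circ,M^\circ)$. These functions are smooth in $\tau$, and linear and continuous in $M\in\mathbb H$. The implicit function theorem gives a smooth, locally unique solution $\tau(M)$ near $M^\circ$. By \eqref{eq:ee} and uniqueness, $\tau(FV_\tau)=\tau$ for all parameters near the base point. By Cauchy's formula, the smooth functions
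\[
\mu_j(M)=\re\frac{j!}{2\pi i}\oint_{|z|=R}\frac{M(z)}{z^{j+1}V_{\tau(M)}(z)}\,dz
\]
recover the moments of $f$ at the same points. Finally, use a smooth radial cutoff on a small ball around $M^\circ$ to interpolate between this map and its value at $M^\circ$. The result is the global map $\Psi$. \qed

\subsubsection{Proof of Proposition~\ref{prop:local}}

For block $c$, let $\bar a_c$ be the average of the $m(X_i)$, and put $\tau_c=(\lambda,\bar a_c)$. If $I$ and $\eta$ are small, Lemma~\ref{lem:inv} gives $\Psi(FV_{\tau_c})=(\tau_c,\mu)$. We have $\E\wh M_c=F\bar V_c$, where $\bar V_c$ is the block average of $V_{(\lambda,m(X_i))}$.

Each block spans a length $O(N/n)$, and the linear term in the expansion around $\bar a_c$ averages to zero. Since $\beta'>1/2$, for bounded $\re z$ we get
\begin{equation}\label{eq:smear}
|\bar V_c(z)-V_{\tau_c}(z)|\lesssim(1+|z|)^2(N/n)^{2\beta'}\lesssim(1+|z|)^2n^{-1/2}.
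\end{equation}
The Marcinkiewicz--Zygmund inequality, applied at each point of the circle, gives $\E\|\wh M_c-\E\wh M_c\|_{\mathbb H}^q\lesssim N^{-q/2}$ for $q\ge2$. Expanding $\Psi$ to first and to second order yields
\begin{equation}\label{eq:block}
\|\Psi(\wh M_c)-(\tau_c,\mu)\|_{L^q(\mathbb P)}\lesssim N^{-1/2},\qquad|\E\Psi(\wh M_c)-(\tau_c,\mu)|\lesssim N^{-1}+n^{-1/2}\lesssim n^{-1/2}.
\end{equation}
The blocks are independent and $NN'\asymp n$, so averaging proves \eqref{eq:En}.

Now let $z=\pm b+it$ with $|t|\le L\sqrt{\log n}$. On $\mathcal T$, the function $\tau\mapsto1/V_\tau(z)$ is bounded. Its first and second derivatives are $O(1+|t|)$ and $O((1+|t|)^2)$, respectively. Decompose
\[
\frac{\wh M_c}{V_{\wh\tau_c}}-F=\frac{\wh M_c-\E\wh M_c}{V_{\wh\tau_c}}+F\Big(\frac{\bar V_c}{V_{\wh\tau_c}}-1\Big).
\]
The first term has second moment $O(1/N)$. Its mean does not change if we subtract $1/V_{\tau_c}$ from the factor $1/V_{\wh\tau_c}$. By Cauchy--Schwarz and \eqref{eq:block}, this mean is $O((1+|t|)/N)=O(n^{-1/2})$.

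For the second term, note that $|F(z)|\lesssim e^{-t^2/(2L^2)}$, which absorbs every power of $1+|t|$. By \eqref{eq:smear} and \eqref{eq:block}, this term also has second moment $O(1/N)$ and mean $O(n^{-1/2})$. Averaging over the blocks gives $\E|\wh F(z)-F(z)|^2\lesssim1/n$.

The Fourier transform of $e^{\pm by}f(y)$ is $t\mapsto F(\pm b+it)$. By Cauchy--Schwarz on each half-line and Plancherel's theorem,
\begin{align*}
\E\|\wh f-f\|_1^2&\lesssim\sum_\pm\bigg(\int_{|t|\le L\sqrt{\log n}}\E|\wh F-F|^2(\pm b+it)\,dt+\int_{|t|>L\sqrt{\log n}}|F(\pm b+it)|^2\,dt\bigg)\\
&\lesssim\frac{\sqrt{\log n}}n.
\end{align*}
This proves the bound for $\wh f$. \qed

\subsubsection{Proof of Theorem~\ref{thm:err}}

By the localization of Section~\ref{sec:loc}, it suffices to show that every $\theta$ in a small $d_0$-ball around $\theta^\circ$ satisfies \eqref{eq:near} after relabeling. For $x$ in a short interval $I$ containing $x_0$, the $K$ atoms of $\nu_x^\circ$ are at least $\xi/2$ apart, and their weights are bounded below. If $W_1(\nu_x,\nu_x^\circ)$ is small, each of them has an atom of $\nu_x$ nearby. There is then exactly one such atom, and it has nearly the same weight. By continuity, this matching is locally constant in $x$, and hence constant on $I$. Proposition~\ref{prop:local} now applies. \qed

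\end{document}
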